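\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\EQ}{\mathsf{Eq}}
\newcommand{\XEQ}{\exists\mathsf{Eq}}
\newcommand{\SD}{\mathsf{SetDisj}}
\newcommand{\SI}{\mathsf{SetInt}}
\newcommand{\Disj}{\textsf{SetDisjointness}}
\newcommand{\Inter}{\textsf{SetIntersection}}
\newcommand{\ET}{\textsf{EqualityTesting}}
\newcommand{\EE}{\textsf{ExistsEqual}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Saglam}{Sa\u{g}lam}
\allowdisplaybreaks

\title{Sharp Tradeoffs for Set Intersection\\ and Multiple Equality Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

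\begin{abstract}
We study Set Disjointness and Set Intersection on sets of size $k$, and Exists-Equal and Equality Testing on vectors of length $k$, for protocols that use $r$ rounds and err with probability $2^{-E}$. Huang, Pettie, Zhang, and Zhang proved that each of these problems needs $\Omega(Ek^{1/r})$ bits, and suggested that listing the equal coordinates may be harder than detecting one. We determine the complexity of all four problems up to a factor $1+o(1)$, whenever $k^{1/r}\to\infty$ and $Ek^{1/r}=\omega(k\log k)$.
\begin{itemize}
\item Exists-Equal and Set Disjointness have complexity $(1+o(1))Ek^{1/r}$.
\item Equality Testing and Set Intersection have complexity $(\gamma_r+o(1))Ek^{1/r}$, where $\gamma_r=r/(r!)^{1/r}$. Thus listing is harder than detecting, by a factor that is $\sqrt2$ for two rounds and increases to $e$.
\end{itemize}
We also show that the tradeoff disappears if the players share entanglement instead of random bits. All four problems can then be solved with $O(k+E)$ classical bits in \emph{two} rounds. For Equality Testing and Set Intersection we prove that this is optimal, and that one round requires $\Theta(k(E+\log k))$ bits.
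\end{abstract}

\section{Introduction}

Comparing two sets, or two lists of strings, is one of the basic tasks of communication complexity. Its cost depends on how often the players may interact and on how reliable the answer must be. This paper is about the exact form of that dependence for the following problems.

\begin{description}
\item[\Disj{} and \Inter.] Alice has a set $A$ and Bob a set $B$, each with at most $k$ elements of a finite universe $U$. The first problem asks whether $A\cap B$ is empty, and the second asks for $A\cap B$.
\item[\EE{} and \ET.] Alice has $x\in U^k$ and Bob has $y\in U^k$. The first problem asks whether $\{i: x_i=y_i\}$ is nonempty, and the second asks for this set.
\end{description}

We write $\SD$, $\SI$, $\XEQ$, and $\EQ$, with arguments $(k,r,2^{-E})$, for the number of bits needed by $r$-round public-coin protocols with error probability $2^{-E}$, in the worst case over $U$.

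\paragraph{History.}
With unrestricted interaction and constant error, $O(k)$ bits suffice for \ET{}~\cite{FKNN} and \Disj{}~\cite{HW}, and $\Omega(k)$ bits are necessary~\cite{KS}. \Saglam{} and Tardos~\cite{ST} showed that for $r\le\log^*k$ rounds and constant error, the complexity of \EE{} and \Disj{} is $\Theta(k\log^{(r)}k)$. Brody et al.~\cite{BCKWY} independently obtained this lower bound for polynomially small error.

Huang, Pettie, Zhang, and Zhang~\cite{HPZZ} treated $E$ as a free parameter. Their main theorem is an $\Omega(Ek^{1/r})$ lower bound for all four problems; the constant in their proof is $1/200$. For $E\ge k$ they matched it up to a constant factor for the two decision problems. Their $r$-round protocols for \ET{} lose a factor that grows with $r$, and those for \Inter{} also take an additional round. They left open whether the two listing problems are really harder than the two decision problems. Table~\ref{tab} compares their bounds with ours.

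\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l|l}
\textbf{Problem}&\textbf{Communication}&\textbf{Rounds}&\textbf{Source}\\\hline\hline
\EE&$O(k+Ek^{1/r})$&$r+\log^*(k/E)$&\cite{HPZZ}\\
\ET&$O(k+Ek^{1/r}\log r+Er\log r)$&$r+\log^*(k/E)$&\cite{HPZZ}\\
\Disj&$Ek^{1/r}+O(k\log k+\log E)$&$r$&Theorem~\ref{thm:ub-disj}\\
\Inter&$(1+\epsilon)\gamma_rEk^{1/r}+O_\epsilon(E+k\log k)$&$r$&Theorem~\ref{thm:ub-int}\\
\Inter&$O(k+E)$, with entanglement&$2$&Theorem~\ref{thm:ent}\\\hline
\multicolumn{4}{l}{\textbf{Lower bounds}\rule{0pt}{14pt}}\\\hline
\EE&$\Omega(Ek^{1/r})$&$r$&\cite{HPZZ}\\
\EE&$\lfloor k^{1/r}\rfloor(E-3)$&$r$&Theorem~\ref{thm:lb-ee}\\
\ET&$(\gamma_rk^{1/r}-6k^{1/(2r)})(E-3)$&$r$&Theorem~\ref{thm:lb-et}\\\hline\hline
\end{tabular}
\caption{Bounds for error probability $2^{-E}$. Here $\gamma_r=r/(r!)^{1/r}$.}
\label{tab}
\end{table}

\subsection{Contributions}

Our main result identifies the leading constant for each problem. Put $\gamma_r=r/(r!)^{1/r}$.

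\begin{theorem}\label{thm:main}
Let $k,r,E$ vary so that $k^{1/r}\to\infty$ and $Ek^{1/r}/(k\log k)\to\infty$. Then
\begin{align*}
\XEQ(k,r,2^{-E}),\ \SD(k,r,2^{-E})&=(1+o(1))\,Ek^{1/r},\\
\EQ(k,r,2^{-E}),\ \SI(k,r,2^{-E})&=(\gamma_r+o(1))\,Ek^{1/r}.
\end{align*}
\end{theorem}

The number of rounds may be fixed or may grow. For $r\ge2$ the theorem separates listing from detecting, and it shows that the ratio is asymptotically at most $e$. It follows at once from the four non-asymptotic bounds of Theorems~\ref{thm:lb-ee}--\ref{thm:ub-int}. These bounds also give the exact error exponent of the decision problems when $k=b^r$ for an integer $b\ge2$: their complexity divided by $E$ tends to $b$ as $E\to\infty$.

Some lower bound on $E$ is needed in Theorem~\ref{thm:main}, since for small $E$ the bound of~\cite{ST} exceeds $Ek^{1/r}$. We do not determine the leading constant when $Ek^{1/r}=O(k\log k)$, or in general when $k^{1/r}$ is bounded.

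The question behind~\cite{HPZZ} was whether $O(k+E)$ bits can be achieved in $O(\log^*k)$ rounds. With shared randomness the answer is no. Our second result is that with shared entanglement two rounds are enough, even though the messages remain classical. A star denotes complexity in this model.

\begin{theorem}\label{thm:ent}
For all $k\ge1$ and $E\ge4$, both $\EQ^*(k,r,2^{-E})$ and $\SI^*(k,r,2^{-E})$ are
\[
\Theta(k(E+\log k))\quad\text{if } r=1,\qquad\qquad \Theta(k+E)\quad\text{if } r\ge2.
\]
\end{theorem}

The upper bounds apply to the decision problems too. So with entanglement, the tradeoffs of both~\cite{ST} and~\cite{HPZZ} fail from the second round on. For other constant-round quantum advantages on total functions, see~\cite{HL}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:lb} proves the lower bounds in Theorem~\ref{thm:main}, and Section~\ref{sec:ub} gives the matching protocols. Section~\ref{sec:ent} proves Theorem~\ref{thm:ent}, and Section~\ref{sec:open} lists open problems.

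\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Logarithms are base 2 unless written $\ln$, and $z_+=\max\{z,0\}$. For a vector $x$ and an index set $S$, $x_S$ is the restriction of $x$ to $S$. For a distribution $\alpha$ on vectors, $\alpha(x_S)$ is the marginal probability of $x_S$. We write $\HH$ for entropy and $\II$ for mutual information, and use their standard properties.

Since $r^r/r!=\prod_{u=1}^{r-1}(1+1/u)^u$, the number $\gamma_r$ is the geometric mean of the first $r$ terms of the increasing sequence $1,(1+1)^1,(1+1/2)^2,\ldots$. Hence $\gamma_r$ increases from $1$ to $e$.

\subsection{Protocols}
An $r$-round protocol consists of $r$ alternating messages, beginning with Alice. As in~\cite{ST,HPZZ}, the receiver of the last message gives the output. The cost $C$ is the maximum total length. Messages are self-delimiting, so there are at most $2^C$ transcripts for each value of the coins. A \emph{hash} of a string is its value under a public, uniformly random function. Replacing $x$ by $\{(i,x_i):i\in[k]\}$, and likewise $y$, shows that $\XEQ\le\SD$ and $\EQ\le\SI$.

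\section{Sharp Lower Bounds on \EE{} and \ET}\label{sec:lb}

The following bounds hold for all $k,r\ge1$ and $E>3$, over any universe $[t]$ with $t\ge k2^E$.

\begin{theorem}\label{thm:lb-ee}
$\XEQ(k,r,2^{-E})\ge\lfloor k^{1/r}\rfloor(E-3)$.
\end{theorem}

\begin{theorem}\label{thm:lb-et}
$\EQ(k,r,2^{-E})\ge(\gamma_rk^{1/r}-6k^{1/(2r)})(E-3)$.
\end{theorem}

\subsection{Outline of the Proof}

We start from an idea of~\cite{HPZZ}. After each message, the receiver's input is resampled so that it looks like the sender's on a shrinking set of coordinates. The players then cannot rule out equality there, and one must bound how unlikely such an execution is.

The analysis in~\cite{HPZZ} discards atypical inputs in every round, which loses constant factors. We discard nothing, and compute the expected log-likelihood ratio of the whole execution at the end. This gives an inequality between $E$ and a sum of mutual informations, with an additive loss of 3 (Lemma~\ref{lem:resample}). For \EE{} we apply it to random sets of coordinates.

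For \ET{} there is more freedom, because the inputs may be truly equal on a set $T$. The resampling process does not depend on $T$, so $T$ can be chosen last. In effect, the protocol never knows how many of its apparent equalities are false. The constant $\gamma_r$ comes from the resulting game.

\subsection{The Resampling Lemma}

Fix a protocol of cost $C$ and error $2^{-E}$ on $[t]^k$, and a chain $[k]=S_0\supseteq S_1\supseteq\cdots\supseteq S_r$. We define a random process that generates messages $M_1,\ldots,M_r$. Let $\Pi_j$ consist of the public coins and $M_1,\ldots,M_j$. It will determine distributions $\alpha_j$ and $\beta_j$ on $[t]^k$, for Alice and Bob, \emph{with the same marginal on $S_j$}. Both $\alpha_0$ and $\beta_0$ are uniform.

Suppose that Alice speaks in round $j$; otherwise exchange the roles. Draw $Z^j\sim\alpha_{j-1}$, and let $M_j$ be her message on input $Z^j$ after $\Pi_{j-1}$. Let $\alpha_j$ be $\alpha_{j-1}$ conditioned on $M_j$, and put
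\[
\beta_j(y)=\beta_{j-1}(y)\,\phi_j(y),\qquad \phi_j(y)=\frac{\alpha_j(y_{S_j})}{\alpha_{j-1}(y_{S_j})}.
\]
Since $\alpha_{j-1}$ and $\beta_{j-1}$ agree on $S_j$, the function $\beta_j$ is a distribution that agrees with $\alpha_j$ on $S_j$. Both sequences are martingales:
\begin{equation}\label{eq:mart}
\Ex[\alpha_j\mid\Pi_{j-1}]=\alpha_{j-1},\qquad \Ex[\beta_j\mid\Pi_{j-1}]=\beta_{j-1}.
\end{equation}

For $S\subseteq S_{j-1}$ define $I_j(S)=\II(Z^j_S;M_j\mid\Pi_{j-1})$. This is monotone in $S$, and depends on the chain only through $S_1,\ldots,S_{j-1}$. The process generates only genuine transcripts, so
\begin{equation}\label{eq:cost}
\sum_{j=1}^rI_j(S_{j-1})\le\sum_{j=1}^r\HH(M_j\mid\Pi_{j-1})\le C.
\end{equation}
For $S\subseteq S_{j-1}$, the two players' marginals on $S$ agree at all times before round $j$. Telescoping therefore gives
\begin{equation}\label{eq:def}
D_j(S):=\sum_{j'\le j}I_{j'}(S)=|S|\log t-\HH(Z^j_S\mid\Pi_j).
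\end{equation}

\begin{lemma}\label{lem:resample}
Let $S_r=T\cup\{i\}$ with $i\notin T$. Suppose that the protocol solves \ET{}, or that it solves \EE{} and $T=\emptyset$. Then
\[
\sum_{j=1}^r\bigl(I_j(S_j)-I_j(T)\bigr)\ge E-3.
\]
\end{lemma}

\begin{proof}
Say that the protocol \emph{accepts} if it reports $x_i=y_i$ or, for \EE{}, if it answers yes. Let $P_S$ be the uniform distribution on pairs $(x,y)$ with $x_S=y_S$. Then
\begin{equation}\label{eq:err}
P_{S_r}(\text{reject})+P_T(\text{accept})\le2\cdot2^{-E}+k/t\le3\cdot2^{-E}.
\end{equation}
Below, point probabilities are conditional on the coins, and expectations also average over the coins.

Let $Q(h)$ be the probability that the process generates the transcript $h$. Let $w_j\in\{x,y\}$ be the input of the receiver of round $j$. Unrolling the updates gives
\begin{equation}\label{eq:unroll}
Q(h)\,\alpha_r(x)\,\beta_r(y)=t^{-2k}\prod_{j=1}^r\phi_j(w_j)
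\end{equation}
if $h$ is the transcript on $(x,y)$. Otherwise the left side is zero.

By symmetry assume that Bob gives the output. Let $\nu$ be the common marginal of $\alpha_r$ and $\beta_r$ on $S_r$. Generate a triple $(h,x,y)$ as follows. Run the process and draw $y\sim\beta_r$; this determines Bob's verdict.
\begin{itemize}
\item If he rejects, set $x_{S_r}=y_{S_r}$.
\item If he accepts, let $x_{S_r}$ be an independent copy of $y_{S_r}$, conditioned on $h$, on $y_T$, and on acceptance.
\end{itemize}
In both cases, complete $x$ according to $\alpha_r$ conditioned on $x_{S_r}$. Given $h$, the vectors $x_{S_r}$ and $y_{S_r}$ have the same law $\nu$. Hence $x\sim\alpha_r$.

Given $h$, let $q(z)$ be the probability of acceptance conditioned on $y_{S_r}=z$, and let $\bar q(z_T)$ be this probability conditioned on $y_T=z_T$. The probability of the triple is $Q(h)\alpha_r(x)\beta_r(y)$ multiplied by
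\[
\frac1{\nu(y_{S_r})}\quad\text{on rejection},\qquad\qquad \frac{q(x_{S_r})}{\nu(y_T)\,\bar q(y_T)}\quad\text{on acceptance}.
\]
Let $\rho$ be this probability divided by $P_{S_r}(x,y)=t^{-2k+|T|+1}$ on rejection, and by $P_T(x,y)=t^{-2k+|T|}$ on acceptance. Since $(x,y)$ determines $h$, Eqn.~\eqref{eq:err} gives $\Ex[1/\rho]\le3\cdot2^{-E}$. By Jensen's inequality, $\Ex\log\rho\ge E-\log3$.

On the other hand, Eqn.~\eqref{eq:unroll} and $q\le1$ give
\[
\log\rho\le\sum_j\log\phi_j(w_j)-\log\bigl(t^{|T|}\nu(y_T)\bigr)
+\mathbf 1_{\rm reject}\log\frac1{t\,\nu(y_i\mid y_T)}+\mathbf 1_{\rm accept}\log\frac1{\bar q(y_T)}.
\]
By Eqn.~\eqref{eq:mart}, given $\Pi_j$, the input $w_j$ has its owner's distribution after round $j$. On $S_j$ this is the sender's posterior, so $\Ex\log\phi_j(w_j)=I_j(S_j)$. By Eqn.~\eqref{eq:def}, $\Ex\log(t^{|T|}\nu(y_T))=\sum_jI_j(T)$.

Finally, $\xi\log(1/\xi)\le(\log e)/e$ for all $\xi>0$. Given $h$ and $y_T$, the third term has expectation at most $\sum_{v\in[t]}\nu(v\mid y_T)\bigl(\log\frac1{t\nu(v\mid y_T)}\bigr)_+\le(\log e)/e$. The fourth has expectation $\bar q\log(1/\bar q)\le(\log e)/e$. The lemma follows because $\log3+2(\log e)/e<3$.
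\end{proof}

\subsection{The Bound for \EE}

\begin{proof}[Proof of Theorem~\ref{thm:lb-ee}]
Let $b=\lfloor k^{1/r}\rfloor$. By fixing some coordinates to unequal values we may assume $k=b^r$. Order the coordinates uniformly at random, and let $S_j$ consist of the first $s_j=b^{r-j}$ of them. For $0\le s\le s_{j-1}$, let $f_j(s)$ be the average of $D_j$ on the first $s$ coordinates, and let $f_0=0$.

Each $f_j$ is convex, by the argument of Han~\cite{Han}. Indeed, given $S_1,\ldots,S_{j-1}$, the order within $S_{j-1}$ is uniform and does not affect the first $j$ rounds. By Eqn.~\eqref{eq:def}, $f_j(s)-f_j(s-1)$ equals $\log t$ minus the average entropy of a random coordinate of $Z^j_{S_{j-1}}$ given $\Pi_j$ and $s-1$ other random coordinates. This is nondecreasing in $s$.

Note that $f_j(0)=0$ and $s_{j-1}-s_j=b(s_j-s_{j+1})$ for $j<r$. Averaging over the order,
\begin{align*}
C&\ge\sum_{j=1}^r\bigl(f_j(s_{j-1})-f_{j-1}(s_{j-1})\bigr)&&\text{Eqn.~\eqref{eq:cost}.}\\
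&=\sum_{j<r}\bigl(f_j(s_{j-1})-f_j(s_j)\bigr)+f_r(b)\\
&\ge b\sum_{j<r}\bigl(f_j(s_j)-f_j(s_{j+1})\bigr)+bf_r(1)&&\text{Convexity.}\\
&=b\sum_{j=1}^r\bigl(f_j(s_j)-f_{j-1}(s_j)\bigr)\ \ge\ b(E-3).&&\text{Lemma~\ref{lem:resample} with $T=\emptyset$.}\qedhere
\end{align*}
\end{proof}

\subsection{The Bound for \ET}

Now take $S_j=[n_j]$ and $T=[n_r-1]$, where $k=n_0\ge n_1\ge\cdots\ge n_r\ge1$. Define a measure $\lambda_j$ on $[n_{j-1}]$ by $\lambda_j(v)=I_j([v])-I_j([v-1])\ge0$, and write $\lambda_j[\theta,n]$ for the mass of $\{\theta,\ldots,n\}$. Put $E_0=E-3$. We use only three facts.
\begin{enumerate}
\item[(a)] The measure $\lambda_j$ depends only on $n_1,\ldots,n_{j-1}$.
\item[(b)] For every sequence, the masses of $\lambda_1,\ldots,\lambda_r$ sum to at most $C$, by Eqn.~\eqref{eq:cost}.
\item[(c)] For every sequence, $\sum_j\lambda_j[n_r,n_j]\ge E_0$, by Lemma~\ref{lem:resample}.
\end{enumerate}
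By (a), we may choose $n_j$ after inspecting $\lambda_j$. We do so with a discrete form of Riesz's rising sun lemma.

\begin{lemma}\label{lem:sun}
Let $\lambda$ be a measure on $[n]$, and let $l_1\le\cdots\le l_n$ satisfy $\Delta:=\sum_vl_v-\lambda[1,n]>0$. Then some $n'\in[n]$ satisfies $\sum_{v\le n'}l_v\ge\Delta$ and $\lambda[\theta,n']<l_{n'}(n'-\theta+1)$ for all $\theta\in[n']$.
\end{lemma}

\begin{proof}
Take the smallest $n'\ge0$ that maximizes $\sum_{v\le n'}(l_v-\lambda(v))$. The maximum is at least $\Delta$. By minimality, $\sum_{v=\theta}^{n'}(l_v-\lambda(v))>0$ for all $\theta\in[n']$.
\end{proof}

For $0<F\le E_0$ and $a>0$, call a prefix $n_1,\ldots,n_j$ \emph{$(F,a)$-cheap} if $F\le an_j$ and
\[
\sum_{j'\le j}\lambda_{j'}[\theta,n_{j'}]\le E_0-F+a(n_j-\theta+1)\qquad\text{for all }\theta\in[n_j].
\]
Think of $F$ as the unspent part of $E_0$, and of $a$ as the price of moving one step to the left. Fix a parameter $\zeta>0$, and let $\kappa_u=\prod_{v=1}^u(1-e^{-(v+1)\zeta/E_0})$.

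\begin{lemma}\label{lem:game}
Let $n_1,\ldots,n_j$ be $(F,a)$-cheap and let $u=r-j$. Suppose that the masses of $\lambda_{j+1},\ldots,\lambda_r$ sum to at most $R$ in every continuation. Then
\[
a\ge\kappa_u\frac{F^{u+1}}{(u+1)!}\Bigl(\frac u{R+u\zeta}\Bigr)^u,
\]
where the last factor is $1$ if $u=0$.
\end{lemma}

\begin{proof}
We use induction on $u$. If $u=0$, then (c) and cheapness at $\theta=n_r$ give $a\ge F$.

Let $u\ge1$, let $n=n_j$, and let $m$ be the mass of $\lambda_{j+1}$. For $v\in[n]$ put
\[
l_v=\Bigl(K\bigl(F-a(n-v)\bigr)_+^u-a\Bigr)_+,\qquad\text{where}\quad K=\frac{\kappa_{u-1}}{u!}\Bigl(\frac{u-1}{R-m+(u-1)\zeta}\Bigr)^{u-1}.
\]
We claim that $m\ge\sum_vl_v$. Otherwise Lemma~\ref{lem:sun} gives $n'$ and $0\le a'<l_{n'}$ such that $\lambda_{j+1}[\theta,n']\le a'(n'-\theta+1)$ for all $\theta\in[n']$. As $l_{n'}>0$, the number $F'=F-a(n-n')$ is positive, and $a+a'<K(F')^u$. The prefix extended by $n_{j+1}=n'$ is $(F',a+a')$-cheap. This contradicts the inductive hypothesis, applied with $R-m$ in place of $R$.

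Since $an\ge F$, comparing the sum with an integral gives
\[
am\ge\int_0^F(K\xi^u-a)_+\,d\xi\ge\int_{(F-\zeta)_+}^FK\xi^u\,d\xi-a\zeta
\ge\frac{KF^{u+1}}{u+1}\bigl(1-e^{-(u+1)\zeta/E_0}\bigr)-a\zeta,
\]
where the last step uses $F\le E_0$. Solve for $a$, and apply the AM--GM inequality in the form
\[
(m+\zeta)\Bigl(\frac{R-m+(u-1)\zeta}{u-1}\Bigr)^{u-1}\le\Bigl(\frac{R+u\zeta}u\Bigr)^u.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-et}]
Let $b=k^{1/r}$, let $m$ be the mass of $\lambda_1$, and let $a=(m+E_0)/k$. Lemma~\ref{lem:sun}, with every $l_v=a$, gives an $(E_0,a)$-cheap choice of $n_1$. By Lemma~\ref{lem:game} with $R=C-m$,
\[
(m+E_0)\Bigl(\frac{C-m+(r-1)\zeta}{r-1}\Bigr)^{r-1}\ge\frac{k\,\kappa_{r-1}E_0^r}{r!}.
\]
The AM--GM inequality yields $C+E_0+r\zeta\ge\gamma_rb\,\kappa_{r-1}^{1/r}E_0$. Choose $\zeta=2\sqrt b\,E_0/r$. Then
\[
-\ln\kappa_{r-1}\le\frac{r}{2\sqrt b}\int_0^\infty-\ln(1-e^{-\xi})\,d\xi=\frac{r\pi^2}{12\sqrt b}.
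\]
Using $\gamma_r\le e$, we conclude that $C/E_0\ge\gamma_rb-(e\pi^2/12)\sqrt b-2\sqrt b-1\ge\gamma_rb-6\sqrt b$.
\end{proof}

\section{Matching Protocols for \Disj{} and \Inter}\label{sec:ub}

In this section $1\le r\le\log k$ and $E\ge1$.

\begin{theorem}\label{thm:ub-disj}
$\SD(k,r,2^{-E})\le Ek^{1/r}+O(k\log k+\log E)$.
\end{theorem}

\begin{theorem}\label{thm:ub-int}
For every $\epsilon>0$, $\SI(k,r,2^{-E})\le(1+\epsilon)\gamma_rEk^{1/r}+O_\epsilon(E+k\log k)$.
\end{theorem}

\subsection{Overview and Common Ingredients}\label{sec:first}

Both protocols run in at most $r$ phases, and keep a shrinking set of candidate pairs that may be equal. The perfect hashing step and the error budget come from~\cite{HPZZ}. We merge the hashing step with the first tests, so that it needs no round of its own.

\paragraph{The first phase.}
The players read $\lceil e^k(E+2)\rceil$ public random functions $U\to[k]$. Each is injective on $A$ with probability at least $k!/k^k\ge e^{-k}$. Alice names the first injective one, $\sigma$, using $O(k+\log E)$ bits. It exists except with probability $2^{-E-2}$. She puts each $x\in A$ in slot $\sigma(x)$, and fills empty slots with a dummy element outside $U$. Each $y\in B$ forms a \emph{pair} with the element in slot $\sigma(y)$. The equal pairs correspond exactly to $A\cap B$.

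A \emph{test} compares one-bit hashes of the two members of a pair. In the same message Alice sends a hash of length $\lceil\ell_1+\log(kr)\rceil$ of the element in each slot, where $\ell_1$ is a parameter. The pairs that pass all these tests are the first \emph{candidates}. Unequal pairs pass independently, since their members on Bob's side are distinct and lie outside $A$.

Bob begins round 2 by listing the slots of the candidates, in $O(k\log k)$ bits. In later phases each pair has its own independent tests, and the new candidate set is announced, in $k$ bits, at the start of the next message. Equal pairs always remain candidates. Let $s_j$ be the number of \emph{unequal} candidates after phase $j$.

\begin{lemma}[Error budget]\label{lem:budget}
Suppose that in each phase $j\ge2$ one of $N$ families of tests is selected, possibly depending on the test results, and that the candidates passing the selected family are kept. Suppose that these tests are not used in other phases, and that the selected family has at least $\ell_j$ tests per pair. Suppose also that the families and their values $\ell_j$ are determined by the earlier selections and candidate sets. Then $\Pr[\sum_js_j\ell_j\ge E']\le eN^r2^{-E'}$ for every $E'$.
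\end{lemma}

\begin{proof}
A \emph{record} lists the selections, the unequal pairs that survive phase 1, and the last phase that each of them survives. A record determines all candidate sets and selected families, so it occurs with probability at most $(kr)^{-s_1}2^{-\sum_js_j\ell_j}$. There are at most $N^r\binom k{s_1}r^{s_1}$ records with a given $s_1$, and $\sum_s\binom ksk^{-s}\le e$.
\end{proof}

\subsection{An Optimal \Disj{} Protocol}

\begin{proof}[Proof of Theorem~\ref{thm:ub-disj}]
Each phase is one round. Let $n_j$ be the number of candidates after round $j$. Put $n_0=k$ and $F_1=E+3$. In round $j$, with $u=r-j+1$, set
\[
\ell_j=\frac{F_j}{u\,n_{j-1}^{1-1/u}},\qquad F_{j+1}=(F_j-n_j\ell_j)_+.
\]
For $j\ge2$ the sender sends $\lceil\ell_j\rceil$ test bits for each candidate. If no candidates remain, no more tests are sent and we take $\ell_j=0$. The answer is ``intersecting'' if and only if $n_r\ge1$.

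Once $\sigma$ exists, an error requires that all pairs be unequal and $s_r\ge1$. Since then $\ell_r=F_r$, we get $\sum_js_j\ell_j\ge F_1$. By Lemma~\ref{lem:budget} with $N=1$, the total error is at most $e2^{-E-3}+2^{-E-2}<2^{-E}$.

For the cost, let $u\ge2$ and $n_{j-1}\ge1$, and write $n_j=\theta n_{j-1}^{1-1/u}$. The AM--GM inequality gives $(u-\theta)_+\theta^{1/(u-1)}\le u-1$. Therefore
\[
n_{j-1}\ell_j+F_{j+1}n_j^{1/(u-1)}=F_jn_{j-1}^{1/u}\cdot\frac{1+(u-\theta)_+\theta^{1/(u-1)}}u\le F_jn_{j-1}^{1/u}.
\]
Also $n_{r-1}\ell_r=F_rn_{r-1}$. Telescoping gives $\sum_jn_{j-1}\ell_j\le(E+3)k^{1/r}$ on every input. All other communication is $O(k\log k+\log E)$.
\end{proof}

\subsection{An Optimal \Inter{} Protocol}

Here most candidates may be equal, so test bits cannot be sent directly. Following Feder et al.~\cite{FKNN}, we send a hash from which the receiver can recover them if they differ from his own on few candidates. Following~\cite{HPZZ}, we try several distance bounds at once. To reach the constant $\gamma_r$, we split the test bits into layers whose sizes follow the function $K\xi^u$ in the proof of Lemma~\ref{lem:game}. We first analyze an ideal protocol in which decoding never errs, and then simulate it.

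\subsubsection{The Ideal Protocol}

Assume $\epsilon\le1/2$. The ideal protocol has $p\le r$ phases, with $p$ chosen later. Define
\begin{gather*}
L=\Bigl\lceil\frac4\epsilon\ln\frac{2ek^{1/p}}\epsilon\Bigr\rceil,\qquad E'=E+4+r\log(L+1),\qquad F_1=\frac{E'}{1-\epsilon},\\
W=F_1\Bigl(\frac k{p!}\Bigr)^{1/p},\qquad \psi_u(F)=\frac{F_+^{u+1}}{(u+1)!\,W^u}.
\end{gather*}
Thus $pW=\gamma_pF_1k^{1/p}$. After phase $j$ the players hold a number $F_j$, and we put $a_j=\psi_{p-j}(F_j)$. Phase 1 is as in Section~\ref{sec:first}, with $\ell_1=a_1=W/k$.

Consider phase $j+1$. Write $u=p-j$, $F=F_j$, $a=a_j$, and $\eta=\epsilon F/(u+1)$. For $i\in[L]$ let
\[
d_i=i\eta/a,\qquad m_i=\psi_{u-1}(F-(i-1)\eta),
\]
and let $m_{L+1}=0$. \emph{Layer} $i$ consists of $\lceil m_i-m_{i+1}\rceil$ new test bits for each candidate. It is \emph{readable} if the two players' versions differ on at most $d_i$ candidates. In the ideal protocol the receiver is given the sender's readable layers.

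He finds the least $i\in[L+1]$ such that layers $i,\ldots,L$ are all readable, and keeps the candidates that pass all tests in these layers. Thus Lemma~\ref{lem:budget} applies with $N=L+1$ and $\ell_{j+1}=m_i$. He sets
\[
F_{j+1}=\begin{cases}F-(i-1)\eta&\text{if }i\le L,\\ F-L\eta/2&\text{if }i=L+1.\end{cases}
\]
If $F_{j+1}\le\epsilon F_1$, the protocol aborts. Otherwise it continues, and outputs the candidates left after phase $p$. Note that the outcome of a phase does not depend on which player is the sender.

\begin{lemma}\label{lem:ideal}
Given that $\sigma$ exists, the ideal protocol aborts or errs with probability at most $2^{-E-2}$. In every phase after the first, $\sum_id_i(m_i-m_{i+1})\le(1+\epsilon)W$.
\end{lemma}

\begin{proof}
Let $X_j=\sum_{j'\le j}s_{j'}\ell_{j'}$. We show by induction that
\begin{equation}\label{eq:inv}
X_j\ge F_1-F_j+s_ja_j.
\end{equation}
This is an equality for $j=1$. In phase $j+1$, either $i=1$ or layer $i-1$ is unreadable, so $s_ja\ge(i-1)\eta$. If $i\le L$, then $\ell_{j+1}=a_{j+1}$ and $s_ja\ge F-F_{j+1}$, which gives Eqn.~\eqref{eq:inv} for $j+1$.

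If $i=L+1$, then $s_{j+1}=s_j$ and $X_{j+1}=X_j$. Since $F>\epsilon F_1$ and $u+1\le p$,
\[
\frac{a_{j+1}}a=\frac{(u+1)W}F\Bigl(1-\frac{L\epsilon}{2(u+1)}\Bigr)_+^u\le\frac{ek^{1/p}}\epsilon\,e^{-L\epsilon/4}\le\frac12.
\]
Hence $s_ja\ge L\eta/2+s_ja/2\ge F-F_{j+1}+s_{j+1}a_{j+1}$, and Eqn.~\eqref{eq:inv} follows again.

An abort in phase $j$ now implies $X_j\ge(1-\epsilon)F_1=E'$. An error means $s_p\ge1$, and since $a_p=F_p$ it implies $X_p\ge F_1\ge E'$. By Lemma~\ref{lem:budget}, the probability of either event is at most $e2^{-E-4}\le2^{-E-2}$.

For the second claim, summation by parts gives
\[
\sum_{i=1}^Ld_i(m_i-m_{i+1})=\frac\eta a\sum_{i=1}^Lm_i\le\frac1a\Bigl(\eta\,\psi_{u-1}(F)+\int_0^F\psi_{u-1}(\xi)\,d\xi\Bigr)=\epsilon W+W.\qedhere
\]
\end{proof}

\subsubsection{Simulating the Ideal Protocol}

When $r$ is large we cannot afford $E$ check bits in every round. We use shorter checks and rewind after a mistake. This technique goes back to Feige et al.~\cite{FRPU}, and is used with equality checks in~\cite{HPZZ,HR}. What we need is that only a small fraction of the rounds be lost.

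\begin{proof}[Proof of Theorem~\ref{thm:ub-int}]
Let $b=k^{1/r}\ge2$, and set
\[
\delta=\frac{\epsilon}{4\log b},\qquad q=\lfloor\delta r\rfloor,\qquad p=r-2q,\qquad c=\Bigl\lceil\frac{E+r+2}{q+1}+\log(L+1)\Bigr\rceil.
\]
The tests of each phase are fixed once and for all, and are reused if the phase is repeated. All hashes introduced below are fresh in every round.

\emph{Sending a layer.} At most $2^{k+\min\{d_i,k\}\lceil m_i-m_{i+1}\rceil}$ strings differ from the receiver's layer $i$ on at most $d_i$ candidates. The sender sends a hash of her layer that is $c$ bits longer than the logarithm of this number, rounded up. The receiver searches these strings for a matching hash. If he finds a match, he treats the layer as readable and takes the first match as its value. A readable layer is never missed, and an incorrect string matches with probability at most $2^{-c}$. By Lemma~\ref{lem:ideal}, sending all the layers of a phase costs $(1+\epsilon)W+O(L(k+c))$ bits.

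\emph{The stack.} The players keep a stack with one entry for each executed phase. The public part of an entry is the index $i$ and the new candidate set. Its two private parts are the sender's layers $i,\ldots,L$, as she knows them and as the receiver decoded them. The entry is \emph{sound} if the private parts are equal. Round 1 creates the first entry, whose private parts are empty. Phases after the $p$th, or after an abort, send no layers and create empty entries.

Since readable layers are never missed, a prefix of sound entries agrees with the execution of the ideal protocol.

In each round after the first, the sender reports her previous action on the stack. She then sends a $c$-bit hash of all her private parts, and the layers for the next phase. If the hash differs from the receiver's own, he deletes the top entry. Otherwise he executes the phase and pushes its entry. The last receiver outputs the elements of the candidates in entry $p$, if there is such an entry.

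\emph{Error probability.} Call a round \emph{bad} if the $c$-bit hashes of different strings agree, or if an incorrect string matches in some layer. Given the past, this has probability at most $(L+1)2^{-c}$. So more than $q$ rounds are bad with probability at most $2^r((L+1)2^{-c})^{q+1}\le2^{-E-2}$.

Consider the length of the longest sound prefix of the stack minus the number of other entries. It equals 1 after round 1. A round that is not bad increases it by 1: it pushes a sound entry if all entries are sound, and otherwise deletes an entry outside the prefix. A bad round decreases it by at most 1. With at most $q$ bad rounds it ends at $r-2q=p$ or more, so the output is that of the ideal protocol. Together with Lemma~\ref{lem:ideal} and the choice of $\sigma$, the error is at most $3\cdot2^{-E-2}$.

\emph{Communication.} On every execution the cost is at most
\[
(1+\epsilon)rW+O\bigl(rL(k+c)+k\log k+\log E\bigr).
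\]
We have $r/p\le1+4\delta\le1+\epsilon$ and $k^{1/p}\le b^{1+4\delta}=2^\epsilon b\le(1+\epsilon)b$. As $\gamma_p\le\gamma_r$, this gives $rW\le(1+\epsilon)^2\gamma_rbF_1$.

Next, $L=O_\epsilon(\log b)$, so $rL=O_\epsilon(\log k)$ and $F_1=E/(1-\epsilon)+O_\epsilon(\log k)$. Since $q+1>\delta r$, we have $rLc=O_\epsilon(E\log^2b+\log^2k)$. Finally, $O_\epsilon(E\log^2b)\le\epsilon Eb+O_\epsilon(E)$. The total is $(1+O(\epsilon))\gamma_rEb+O_\epsilon(E+k\log k)$, and rescaling $\epsilon$ completes the proof.
\end{proof}

\section{Shared Entanglement}\label{sec:ent}

We now let the players share an arbitrary entangled state, which in particular provides public coins. By teleportation~\cite{Tele}, a qubit can be sent with two classical bits and no additional round. We therefore describe our protocol with quantum messages.

\subsection{An Exact Two-Round Membership Test}

Suppose that Alice has $x\in\F_2^n$ and Bob has a set $Y\subseteq\F_2^n$ of size $m\ge1$. Alice will send hashes of all lengths in superposition, giving small weight to the long ones. Bob uses each long hash to cancel, by interference, the false positives of the shorter ones. This is in the spirit of the Deutsch--Jozsa algorithm~\cite{DJ} and of quantum error reduction by purifiers~\cite{BJ}, though we use neither as a subroutine.

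For each nonzero $v\in\F_2^s$, fix a linear map $\pi_v:\F_2^s\to\F_2^{s-1}$ with kernel $\{0,v\}$. A \emph{seed} is a tuple $(v_1,\ldots,v_n)$ with $v_s\in\F_2^s\setminus\{0\}$. Put $x^n=x$ and $x^{s-1}=\pi_{v_s}(x^s)$, and define the images $Y^s$ of $Y$ in the same way. Then $x^s$ and $Y^s$ depend only on $v_{s+1},\ldots,v_n$, and
\begin{equation}\label{eq:merge}
x^{s-1}\in Y^{s-1}\iff x^s\in Y^s\ \text{ or }\ v_s\in x^s+Y^s.
\end{equation}
For each $s\in[n]$ the players share $\ket{\Omega_s}$, the uniform superposition of $\ket{v_s}\ket{v_s}$. Let $w_0,\ldots,w_n$ be probabilities proportional to $2^{-s/4}$, and let $s_0=\min\{n,\lceil2\log m\rceil+13\}$.

\begin{enumerate}
\item Alice prepares a \emph{level} register $\ket w=\sum_s\sqrt{w_s}\ket s$. Coherently in $s$, she sends this register and $2s$ further qubits: $x^s$ and her half of $\ket{\Omega_s}$.

\item Bob prepares a flag qubit $\ket0$. He acts controlled on $s$, $x^s$, and his copy of $v_{s+1},\ldots,v_n$. If $s\le s_0$ or $x^s\in Y^s$, he does nothing. Otherwise let $K=x^s+Y^s$, and let $\ket K$ be the uniform superposition of $\ket v\ket v$ over $v\in K$. He applies a unitary that maps
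\[
\ket{\Omega_s}\ket0\mapsto-\xi\ket K\ket0+\sqrt{1-\xi^2}\,\ket{\Omega_s}\ket1,\qquad
\xi=\sqrt{\frac{|K|}{2^s-1}}\cdot\frac{w_0+\cdots+w_{s-1}}{w_s}.
\]
This is possible because $\xi\le\sqrt{2m2^{-s}}\cdot6.3\cdot2^{s/4}\le1$ for $s>s_0$. He then computes $Y^{s_0}$ from his copy of the resulting seed. He returns Alice's registers with $m$, the flag, and $Y^{s_0}$, which adds $O(m\log(m+1))$ qubits.

\item Alice puts her half of $\ket{\Omega_s}$ back in place. She erases $x^s$, which is possible because $v_{s+1},\ldots,v_n$ are unchanged in branch $s$. She accepts if the flag is $0$, $x^{s_0}\in Y^{s_0}$, and the level register passes the projection onto $\ket w$.
\end{enumerate}

\begin{lemma}\label{lem:member}
Alice accepts with probability $1$ if $x\in Y$, and with probability $0$ otherwise.
\end{lemma}

\begin{proof}
If $x\in Y$, then $x^s\in Y^s$ for all $s$, so Bob never applies his unitary and Alice accepts.

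Let $x\notin Y$. Consider the component of the final state with flag $0$ and with a fixed seed satisfying $x^{s_0}\in Y^{s_0}$. Up to a scalar, its level register is $\sum_s\sqrt{w_s}\,\mu_s\ket s$, where $\mu_s$ is the factor by which Bob changed the amplitude of this seed in branch $s$. The other registers do not depend on $s$.

Let $\tau>s_0$ be the least $s$ with $x^s\notin Y^s$. For $s<\tau$ Bob does nothing, so $\mu_s=1$. By Eqn.~\eqref{eq:merge}, $v_s\notin K$ for $s>\tau$, so $\mu_s=0$ there. For $s=\tau$ we have $v_\tau\in K$, so
\[
\mu_\tau=-\xi\sqrt{(2^\tau-1)/|K|}=-(w_0+\cdots+w_{\tau-1})/w_\tau.
\]
Hence $\sum_sw_s\mu_s=0$, and the level register is orthogonal to $\ket w$.
\end{proof}

\subsection{The Tradeoff with Entanglement}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
\emph{Upper bounds.} In one round, Alice sends hashes of length $\lceil E+2\log k\rceil$ of her elements.

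For two rounds, encode $U$ and the dummy element in $\F_2^n$. Alice names $\sigma$ as in Section~\ref{sec:first}. In parallel for every slot $j$, the players test whether her element in that slot belongs to $B\cap\sigma^{-1}(j)$, a set of size $m_j$. If $m_j=0$, Bob says so and Alice rejects that slot. By Lemma~\ref{lem:member}, she learns $A\cap B$. It remains to bound the message lengths.

Under $w$ we have $\Ex2^{s/8}\le16$. So the $k$ levels sum to more than $\Lambda=32k+16(E+2)$ with probability at most $2^{-2(E+2)}$. Alice starts from the normalized projection of $\ket w^{\otimes k}$ onto levels with sum at most $\Lambda$, and leaves her final measurement unchanged. This changes every output probability by at most $2^{-E-2}$. The registers that she sends, and later gets back, now lie in a fixed space of dimension at most $2^{\lceil\Lambda\rceil+k}2^{2\Lambda}$. They cost $O(k+E)$ qubits.

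Bob adds $O(k+\sum_jm_j\log(m_j+1))$ qubits. The $N\le k$ elements of $B\setminus A$ fall into independent uniform slots. A given vector of loads $(m_j')$ has probability $N!k^{-N}/\prod_jm_j'!\le1/\prod_jm_j'!$, and there are at most $4^k$ such vectors. So $\sum_j\log(m_j'!)\le2k+E+2$ except with probability $2^{-E-2}$. As $m_j\le m_j'+1$, Bob then adds $O(k+E)$ qubits; otherwise he aborts. The total error is at most $3\cdot2^{-E-2}$.

\emph{Lower bound for one round.} Consider a protocol for \ET{} of cost $C$, and write $\varepsilon=2^{-E}$. Let Alice's input $X$ be uniform in $[t]^k$, with $t\ge k/\varepsilon$. Let $V$ be the message together with Bob's share of the entanglement. His share is independent of $X$, so $\sum_i\II(X_i;V)\le\II(X;V)\le C$.

Given $V$ and $v\in[t]$, run Bob with $y_i=v$ and the other coordinates uniform, and accept if he outputs exactly $\{i\}$. For $v=X_i$ this test accepts with probability at least $1-2\varepsilon$. For an independent uniform $v$ it accepts with some probability $\beta_i$. These last events are disjoint under a uniform $y$, so $\sum_i\beta_i\le2\varepsilon$. Data processing gives $\II(X_i;V)\ge(1-2\varepsilon)\log(1/\beta_i)-1$. By convexity,
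\[
C\ge k\bigl((1-2\varepsilon)\log(k/(2\varepsilon))-1\bigr)=\Omega(k(E+\log k)).
\]

\emph{Lower bound for any number of rounds.} On binary vectors, the player who gives the output learns the other's input. Nayak and Salzman~\cite{NS} proved that conveying $k$ bits with success probability $\delta$ takes at least $(k-\log(1/\delta))/2$ qubits, even with entanglement and interaction. Hence $C=\Omega(k)$.

To prove $C=\Omega(E)$, fix all coordinates but one, and let it range over $[t]$. For a fixed transcript, the probability of producing it and answering ``equal'' is $\langle\Psi|A_x\otimes B_y\ket\Psi$, where $\Psi$ is the shared state and $0\preceq A_x,B_y\preceq I$. Choose a transcript with $\Ex_x\langle\Psi|A_x\otimes B_x\ket\Psi\ge2^{-C-1}$. The averages $\bar A$ and $\bar B$ satisfy $\langle\Psi|\bar A\otimes\bar B\ket\Psi\le\varepsilon+1/t\le2\varepsilon$.

Let $\Gamma$ project onto the eigenspaces of $\bar A$ with eigenvalue at least $\eta=\sqrt{2\varepsilon}$. Writing $A_x=A_x(I-\Gamma)+A_x\Gamma$ gives
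\[
\langle\Psi|A_x\otimes B_x\ket\Psi\le\bigl\|(A_x^{1/2}(I-\Gamma)\otimes I)\Psi\bigr\|+\bigl\|(\Gamma\otimes B_x^{1/2})\Psi\bigr\|.
\]
The first norm has mean square at most $\eta$. The second has mean square at most $2\varepsilon/\eta=\eta$, because $\Gamma\preceq\bar A/\eta$. Thus $2^{-C-1}\le2\sqrt\eta$, that is, $C\ge(E-1)/4-2$. Together with $C=\Omega(k)$, this gives $C=\Omega(k+E)$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

When $k^{1/r}$ is large and $Ek^{1/r}$ dominates $k\log k$, detecting a common element costs $Ek^{1/r}$ bits to leading order, and listing the common elements costs $\gamma_r$ times as much. Two ranges are not covered. For smaller $E$, a sharp constant would require a sharp form of the lower bound of~\cite{ST}. For fixed $k$ and $r$, one can ask for the limit of $\EQ(k,r,2^{-E})/E$ as $E\to\infty$.

Our two-round protocol uses many more entangled qubits than it communicates. We do not know whether two quantum messages of length $O(k+E)$ suffice for \ET{} when the players share only random bits.

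\begin{thebibliography}{99}\small
\bibitem{BJ} A. Belovs and S. Jeffery. Space-efficient quantum error reduction without log factors. arXiv:2502.09249, 2025.
\bibitem{Tele} C. H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres, and W. K. Wootters. Teleporting an unknown quantum state via dual classical and Einstein-Podolsky-Rosen channels. \emph{Phys. Rev. Lett.} 70, 1993.
\bibitem{BCKWY} J. Brody, A. Chakrabarti, R. Kondapally, D. P. Woodruff, and G. Yaroslavtsev. Certifying equality with limited interaction. \emph{Algorithmica} 76, 2016.
\bibitem{DJ} D. Deutsch and R. Jozsa. Rapid solution of problems by quantum computation. \emph{Proc. R. Soc. Lond. A} 439, 1992.
\bibitem{FKNN} T. Feder, E. Kushilevitz, M. Naor, and N. Nisan. Amortized communication complexity. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{FRPU} U. Feige, P. Raghavan, D. Peleg, and E. Upfal. Computing with noisy information. \emph{SIAM J. Comput.} 23, 1994.
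\bibitem{Han} T. S. Han. Nonnegative entropy measures of multivariate symmetric correlations. \emph{Information and Control} 36, 1978.
\bibitem{HR} N. Harms and A. Riazanov. Better boosting of communication oracles, or not. arXiv:2410.00838, 2024.
\bibitem{HL} A. Hasegawa and F. Le Gall. Constant-round quantum advantage in communication complexity for total functions. arXiv:2608.19787, 2026.
\bibitem{HW} J. H\r{a}stad and A. Wigderson. The randomized communication complexity of set disjointness. \emph{Theory of Computing} 3, 2007.
\bibitem{HPZZ} D. Huang, S. Pettie, Y. Zhang, and Z. Zhang. The communication complexity of set intersection and multiple equality testing. \emph{SIAM J. Comput.} 50, 2021. arXiv:1908.11825.
\bibitem{KS} B. Kalyanasundaram and G. Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J. Discrete Math.} 5, 1992.
\bibitem{NS} A. Nayak and J. Salzman. Limits on the ability of quantum states to convey classical messages. \emph{J. ACM} 53, 2006.
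\bibitem{ST} M. \Saglam{} and G. Tardos. On the communication complexity of sparse set disjointness and exists-equal problems. In \emph{FOCS}, 2013. arXiv:1304.1217.
\end{thebibliography}

\end{document}
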